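\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}{^{\leftarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Attraction domains and long-time limits of P\'olya urns\\ with arbitrary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a generalized P\'olya urn, agents win new customers with probabilities given by feedback functions of their current sizes. Gottfried and Grosskinsky showed under regularity assumptions that, in the monopoly case, the simplex of initial market shares is dissected into attraction domains. We remove all regularity assumptions. For arbitrary positive feedback functions we determine the domains and give a necessary and sufficient condition for them to dissect the simplex. For a common non-decreasing feedback function, growth of order at most $k^2$ suffices, and this order is optimal. We also replace the known sufficient conditions for the other long-time regimes by necessary and sufficient ones, which gives a complete classification for equal feedback. It contains a regime in which weak monopoly and permanent oscillation of the shares both have positive probability.
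\end{abstract}

\section{Introduction}

Think of several messaging services that compete for the users of a growing market. A newcomer tends to join a service that is already popular, so that an early lead reinforces itself. Following Arthur \cite{Arthur}, such a market can be described by a generalized P\'olya urn in the sense of Hill, Lane and Sudderth \cite{Hill}. If the $A\ge2$ agents have $X_1,\ldots,X_A$ customers, then the next customer chooses agent $i$ with probability
\begin{equation}\label{eq:trans}
\frac{F_i(X_i)}{F_1(X_1)+\ldots+F_A(X_A)},
\end{equation}
where $F_i$ is the feedback function of that agent. One would like to know whether the market shares settle, whether a monopoly arises, and whether the monopolist can be predicted from the shares in a market that is already large.

These questions have been studied mostly for polynomial or smooth feedback \cite{Drinea,Khanin,MOS,Menshikov}. The most general answers that we know are due to Gottfried and Grosskinsky \cite{GG}, who assume various growth and regularity conditions. In this paper the $F_i$ are arbitrary positive sequences.

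Section \ref{sec:model} contains the model, the earlier results and a summary of ours. The main theorem, on attraction domains, is proved in Section \ref{sec:mon}. In Section \ref{sec:nonmon} we determine when all agents keep a positive limiting share. Section \ref{sec:close} treats weak monopoly and completes the classification for equal feedback.

\section{The generalized P\'olya urn model}\label{sec:model}

\subsection{Basic definitions and background}

Let $F_i\colon\N\to(0,\infty)$ for $i\in[A]=\{1,\ldots,A\}$. The urn is the Markov chain $X(n)$ on $\N^A$ in which coordinate $i$ increases by one with probability \eqref{eq:trans}. The market shares $\chi(n)=X(n)/\sum_iX_i(n)$ lie in the interior $\Delta^o$ of the unit simplex $\Delta\subset\R^A$, and $\chi(\infty)$ denotes their limit if it exists. Agent $i$ has a \emph{weak monopoly} ($wMon_i$) if $\chi_i(n)\to1$, and a \emph{strong monopoly} ($sMon_i$) if it wins all but finitely many steps.

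We use Rubin's exponential embedding \cite{Davis}. Let $\tau_i(k)$ be independent exponential variables with rates $F_i(k)$, and let $\Xi_i$ be the birth process that starts in $X_i(0)$ and stays in state $k$ for the time $\tau_i(k)$. The urn is the jump chain of $(\Xi_1,\ldots,\Xi_A)$. For real $x,y>0$, with sums over $k\in\N$, put
\begin{gather*}
H_i(x,y)=\sum_{x\le k<y}\frac1{F_i(k)},\qquad a_i(x)=H_i(1,x),\qquad m_i(x)=H_i(x,\infty),\\
v_i(x)=\sum_{k<x}\frac1{F_i(k)^2},\quad s_i(x)^2=\sum_{k\ge x}\frac1{F_i(k)^2},\quad
S_i(x)=\sum_{X_i(0)\le k<x}\tau_i(k),\quad T_i(x)=\sum_{k\ge x}\tau_i(k).
\end{gather*}
The index $i$ is dropped when only one function is involved, and a prime marks an independent copy. ``Eventually'' means for all large values of the argument.

The explosion time $T_i(x)$ is almost surely finite if
\begin{equation}\label{M}\tag{M}
\sum_k1/F_i(k)<\infty,
\end{equation}
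and almost surely infinite otherwise. Up to a null set, $sMon_i$ is the event that $T_i(X_i(0))<T_j(X_j(0))$ for all $j\ne i$. Thus strong monopoly is almost sure if some agent satisfies \eqref{M}, and has probability zero otherwise. Under the weaker condition
\begin{equation}\label{V}\tag{V}
\sum_k1/F_i(k)^2<\infty,
\end{equation}
martingale convergence gives the almost sure limit
\[
U_i(x)=\lim_{y\to\infty}\Big(\sum_{x\le k<y}\tau_i(k)-a_i(y)\Big),
\]
which has mean $-a_i(x)$ and variance $s_i(x)^2$. We write $U_i=U_i(X_i(0))$.

We will often use that Chernoff's bound can be reversed for log-concave laws. Inequalities of this kind are known, see Brazitikos and Chasapis \cite{BC}. We include the short proof of the version we need.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a non-empty, almost surely convergent sum of independent terms $\pm\tau+b$ with $\tau$ exponential and $b\in\R$. Put $I=-\log\inf_{\theta\ge0}\E e^{\theta Z}$. Then
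\[
\tfrac14e^{-2I}\le\P(Z>0)\le e^{-I}.
\]
In particular, $\P(Z>0)\ge\frac14$ if $\E Z\ge0$.
\end{lemma}

\begin{proof}
The upper bound is Markov's inequality. The function $G(z)=\P(Z>z)$ is continuous. It is log-concave, as a limit of tail functions of convolutions of log-concave densities. Let $p=G(0)$. If $p=0$, then $I=\infty$, and if $p=1$ there is nothing to prove. Otherwise a tangent to $\log G$ at zero gives $G(z)\le pe^{-hz}$ for all $z$, where $h>0$ because $G(-\infty)=1>p$. Hence
\[
e^{-I}\le\E e^{hZ/2}\le\int_0^\infty\min\{1,p/u^2\}\,du=2\sqrt p.
\]
If $\E Z\ge0$, then $I=0$ by Jensen's inequality.
\end{proof}

\subsection{Review of previous results}

For each $\chi\in\Delta^o$ fix initial conditions $X^{(N)}(0)$, $N\in\N$, with $X^{(N)}(0)/N\to\chi$. The \emph{asymptotic attraction domain} of agent $i$ is
\[
D_i=\big\{\chi\in\Delta^o\colon\P(sMon_i)\to1\text{ as }N\to\infty\big\}.
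\]
We say that the domains \emph{dissect the simplex} if $\bigcup_i\overline{D_i}=\Delta$. An agent with \eqref{M} is of \emph{type P} if $F(k)m(k)\to\infty$, and of \emph{type E} if $F(k)m(k)$ is bounded. Here is the theorem that we improve. We read $F(x)$ as $F(\lceil x\rceil)$, and the numbering of \cite{GG} refers to the arXiv version of March 2023.

\begin{theorem}[{\cite[Theorem 3.5]{GG}}]\label{thm:GG}
Suppose that some agent satisfies \eqref{M} and that each such agent is of type P or E. The domains are polytopes dissecting the simplex under either of the following assumptions.
\begin{enumerate}
\item Some agent is of type E, and for no $i,j,r$ does $F_i(rx)/F_j(x)$ have both lower limit $0$ and upper limit $\infty$ as $x\to\infty$.
\item No agent is of type E, all agents of type P satisfy $F_i(k)m_i(k)=O(k)$, and $F_i(rx)/F_j(x)$ converges in $[0,\infty]$ for all $i,j,r$.
\end{enumerate}
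\end{theorem}

For two agents, the window around the boundary of the domains is analysed in \cite{MOS} for equal smooth feedback and in \cite{Menshikov} for different powers. The later paper \cite{GG2} studies the final size of the losers.

Without \eqref{M}, deterministic limiting shares are obtained in \cite[Section 4]{GG} under two growth conditions on $F_i(k)a_i(k)$. For equal feedback with \eqref{V}, Corollary 5.3 there gives equal shares, a random interior limit or a weak monopoly if $F(k)/k$ tends to zero, a positive constant or infinity. It builds on Barbour's results for birth processes \cite{Barbour}. Explosive, continuous and oscillatory growth of such processes were already distinguished by Waugh \cite{Waugh} for increasing rates. For equal feedback, \eqref{V} is equivalent to the existence of an eventual leader \cite{Oliveira,Iyer}, and otherwise every ranking recurs \cite{BI}. These last results need no regularity, but they concern the order of the agents and not their shares.

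\subsection{Main contributions of this paper}

Theorem \ref{thm:main} determines the attraction domains for all feedback functions, equal or not, and characterizes when they dissect the simplex. Proposition \ref{prop:real} lists the possible families of domains with non-empty interiors. Corollary \ref{cor:coex} characterizes the convergence of the shares to an interior point, again for all feedback functions.

For equal feedback $F_i=F$, put
\begin{equation}\label{eq:ell}
\ell=\sup_{\lambda>1}\limsup_{x\to\infty}H(x,\lambda x).
\end{equation}
Exactly one of the following cases occurs (Theorem \ref{thm:class} and Corollary \ref{cor:equal}).
\begin{enumerate}
\item $F$ satisfies \eqref{M}, and there is a strong monopoly. The domains dissect the simplex if and only if $H(x,rx)/s(rx)\to\infty$ for every $r>1$.
\item $F$ satisfies \eqref{V} but not \eqref{M}, and $\ell<\infty$. Weak monopoly is almost sure if $\ell=0$. If $\ell>0$, its probability lies in $(0,1)$, and without it the shares diverge.
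\item $F$ satisfies \eqref{V} and $H(x,\lambda x)\to c^{-1}\log\lambda$ for some $c\in(0,\infty)$ and all $\lambda>1$. The shares converge to a random interior point, whose law is in general not Dirichlet.
\item $F$ passes the series test of Definition \ref{def:types}. All shares converge to $1/A$.
\item None of the above holds. The shares diverge almost surely.
\end{enumerate}
One question is not settled here. For two different non-explosive feedback functions, of which at least one violates \eqref{V}, we show that one agent marginalizes the other with probability zero or one, but we do not decide which value occurs.

\section{Asymptotics for the strong monopoly case}\label{sec:mon}

Throughout this section at least one agent satisfies \eqref{M}. Nothing else is assumed.

\subsection{Asymptotic attraction domains}

We describe the domains by three deterministic quantities. The first one compares two agents. If $i$ satisfies \eqref{M}, let
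\[
I_{ij}(x,y)=\sup_{0\le\theta<\min_{k\ge x}F_i(k)}\Big\{\sum_{k\ge x}\log\Big(1-\frac\theta{F_i(k)}\Big)+\sum_{k\ge y}\log\Big(1+\frac\theta{F_j(k)}\Big)\Big\},
\]
and let $I_{ij}=0$ otherwise. With $\inf\emptyset=\infty$, put
\[
r_{ij}=\inf\{r>0\colon I_{ij}(rx,x)\to\infty\text{ as }x\to\infty\}.
\]
The second one, defined under \eqref{V}, is the lead that an agent needs against a copy of itself:
\[
\rho_i=\inf\Big\{r>1\colon\frac{H_i(x,rx)}{s_i(rx)}\to\infty\text{ as }x\to\infty\Big\}.
\]
The third one is the size at which the expected explosion time drops below a small $t>0$:
\[
z_i(t)=\sup\{k\in\N\colon m_i(k)\ge t\}.
\]
It is infinite for agents without \eqref{M}.

\begin{theorem}\label{thm:main}
Let $F_1,\ldots,F_A$ be arbitrary feedback functions, at least one of which satisfies \eqref{M}.
\begin{enumerate}
\item We have $\chi\in D_i$ if and only if $I_{ij}(X_i^{(N)}(0),X_j^{(N)}(0))\to\infty$ for all $j\ne i$. Up to its boundary, $D_i$ is a polytope:
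\begin{equation}\label{eq:poly}
\{\chi\in\Delta^o\colon\chi_i>r_{ij}\chi_j\ \forall j\ne i\}\subset D_i\subset\{\chi\in\Delta^o\colon\chi_i\ge r_{ij}\chi_j\ \forall j\ne i\}.
\end{equation}
\item The domains dissect the simplex if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The limits $w_i=\lim_{t\downarrow0}\min_jz_j(t)/z_i(t)\in[0,1]$ exist for all $i$.
\item[(b)] If at least two weights $w_i$ are positive, then $\rho_i=1$ for every $i$ with $w_i>0$.
\item[(c)] We have $r_{ij}=0$ whenever $w_i>0=w_j$.
\end{enumerate}
In that case $D_i=\{\chi\in\Delta^o\colon w_i\chi_i>w_j\chi_j\ \forall j\ne i\}$ up to boundaries.
\end{enumerate}
\end{theorem}

Condition (a) says that the mean explosion times single out a winner, and (b) says that a lead of order $N$ outweighs the fluctuations. Condition (c) follows from (a) if $\rho_i<\infty$ for all agents with \eqref{M}, see Proposition \ref{prop:thr}. The proof of the theorem is completed in Subsection \ref{sub:proof}.

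\subsection{Competition between two agents}

Let $\pi_{ij}(x,y)=\P(T_i(x)\ge T_j'(y))$, where $i=j$ is allowed. This function is non-increasing in $x$ and non-decreasing in $y$. We have
\begin{equation}\label{eq:piI}
\tfrac14e^{-2I_{ij}(x,y)}\le\pi_{ij}(x,y)\le e^{-I_{ij}(x,y)}.
\end{equation}
If both agents satisfy \eqref{M}, this is Lemma \ref{lem:chernoff}. If $i$ does not, then $\pi_{ij}=1$ and $I_{ij}=0$. If only $i$ does, then $\pi_{ij}=0$ and $I_{ij}=\infty$. Consequently $r_{ij}=\inf\{r\colon\pi_{ij}(rx,x)\to0\}$.

\begin{lemma}\label{lem:mono}
Let $\pi(x,y)\ge0$ be non-increasing in $x$ and non-decreasing in $y$, and let $r^*=\inf\{r\colon\pi(rx,x)\to0\}$. Suppose that $x_N/N\to\xi>0$ and $y_N/N\to\eta>0$. Then $\xi>r^*\eta$ implies $\pi(x_N,y_N)\to0$, and this in turn implies $\xi\ge r^*\eta$.
\end{lemma}

\begin{proof}
For $r^*<r<\xi/\eta$ we eventually have $\pi(x_N,y_N)\le\pi(ry_N,y_N)\to0$. For the second claim let $r>\xi/\eta$, and choose $\delta>0$ with $(1+\delta)\xi<r\eta$. For large real $y$ and $N=\lceil(1+\delta)y/\eta\rceil$ we have $y_N\ge y$ and $x_N\le ry$. Thus $\pi(ry,y)\le\pi(x_N,y_N)\to0$, and $r\ge r^*$.
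\end{proof}

For two copies of the same agent a single ratio decides. No distinction between types P and E is needed.

\begin{lemma}\label{lem:self}
Let $F$ satisfy \eqref{V}, let $x<y$, and put $\kappa=H(x,y)/s(y)$. Then
\[
\tfrac14e^{-\kappa^2/2}\le\P\big(U(y)\ge U'(x)\big)\le3/\kappa.
\]
In particular, $\rho=\inf\{r>0\colon\P(U(rx)\ge U'(x))\to0\}$.
\end{lemma}

\begin{proof}
Write $H=H(x,y)$ and $s=s(y)$. We have $U(y)-U'(x)=Y-Z$ with the independent variables $Y=\sum_{k\ge y}(\tau(k)-\tau'(k))$ and $Z=\sum_{x\le k<y}\tau'(k)$. For $0\le\theta<\min_{k\ge y}F(k)$,
\[
\E e^{\theta Y}=\prod_{k\ge y}\Big(1-\frac{\theta^2}{F(k)^2}\Big)^{-1},\qquad
\E e^{-\theta Z}=\prod_{x\le k<y}\Big(1+\frac\theta{F(k)}\Big)^{-1},
\]
and $\E e^{\theta Y}=\infty$ for larger $\theta$. Hence $\E e^{\theta(Y-Z)}\ge e^{\theta^2s^2-\theta H}\ge e^{-\kappa^2/4}$ for all $\theta\ge0$, and Lemma \ref{lem:chernoff} gives the lower bound. For $\theta=1/(2s)$ the two products are at most $4/3$ and $1/(1+\kappa/2)$, which gives the upper bound. For the last claim, note also that the probability is at least $\frac12$ when $r\le1$.
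\end{proof}

For two agents with \eqref{M}, define $\mu_{ij}=\limsup_{t\downarrow0}z_i(t)/z_j(t)$. Since $z_i(t)\ge x$ is equivalent to $m_i(x)\ge t$, we have for every $r>0$
\begin{equation}\label{eq:zm}
m_i(rx)\le m_j(x)\text{ for all large }x\iff z_i(t)\le rz_j(t)\text{ for all small }t.
\end{equation}
Indeed, take $x=z_i(t)/r$ for one direction and $t=m_i(rx)$ for the other.

\begin{proposition}\label{prop:thr}
We have $r_{ik}\le r_{ij}r_{jk}$ for all $i,j,k$ for which both factors are finite. If $i$ and $j$ satisfy \eqref{M}, then
\begin{enumerate}
\item $r_{ii}=\rho_i\ge1$;
\item $\mu_{ij}\le r_{ij}$, and $r_{ij}\le\rho_i\rho_j\mu_{ij}$ if $\rho_i,\rho_j<\infty$;
\item $\pi_{ij}(x,y)\le4m_i(x)/m_j(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing three independent explosion times gives $\pi_{ik}(rr'x,x)\le\pi_{ij}(rr'x,r'x)+\pi_{jk}(r'x,x)$, which proves the first claim.

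1. This is Lemma \ref{lem:self}, because $U_i(x)=T_i(x)-m_i(1)$.

2. If $r>r_{ij}$, then eventually $\pi_{ij}(rx,x)<\frac14$, so $m_i(rx)<m_j(x)$ by Lemma \ref{lem:chernoff}. By \eqref{eq:zm}, $\mu_{ij}\le r$. Now let $p>\rho_i$, $q>\rho_j$ and $r>\mu_{ij}$. An explosion time lies on either side of its mean with probability at least $\frac14$. Therefore
\[
\P\big(T_i(px)\ge m_i(x)\big)\le4\pi_{ii}(px,x)\to0,\qquad
\P\big(T_j(x)\le m_j(qx)\big)\le4\pi_{jj}(qx,x)\to0.
\]
With probability tending to one we thus have $T_i(pqrx)<m_i(qrx)\le m_j(qx)<T_j'(x)$. Hence $r_{ij}\le pqr$.

3. For $\theta=1/(2m_i(x))$ we have $\E e^{\theta T_i(x)}\le2$ and $\E e^{-\theta T_j(y)}\le1/(1+\theta m_j(y))$.
\end{proof}

\subsection{Regular and irregular feedback}

\begin{corollary}\label{cor:reg}
If $\rho_i=1$ for all agents with \eqref{M}, then the domains dissect the simplex if and only if the limits $w_i$ exist. A function $F$ with \eqref{M} has $\rho=1$ in each of the following cases.
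\begin{enumerate}
\item There are $\gamma>\frac12$ and $b>0$ with $F(l)/F(k)\ge b(l/k)^\gamma$ for all $l\ge k$. This holds if $F(k)/k$ is non-decreasing, and if $F$ is regularly varying.
\item $F$ is non-decreasing and $F(k)=O(k^2)$.
\item $F$ is of type E, or $F$ is of type P with $F(k)m(k)=O(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:thr}, $r_{ij}=\mu_{ij}$ for agents with \eqref{M}, so (b) and (c) follow from (a). Fix $r>1$ and put $n=\lceil rx\rceil$.

In cases 1 and 2 we have $H(x,rx)\ge const.\,x/F(n)$ for large $x$. In case 1, $s(n)^2\le const.\,n/F(n)^2$, so that $H(x,rx)/s(rx)\ge const.\sqrt x$. (A regularly varying function with \eqref{M} has index at least one, and Potter's bounds apply \cite[Theorem 1.5.6]{BGT}.) In case 2, $s(n)^2\le m(n)/F(n)$, so that the ratio is at least $const./\sqrt{m(n)}\to\infty$.

For type E we have $m(k+1)\le(1-\delta)m(k)$ with some $\delta>0$. Hence $s(rx)\le m(rx)=o(m(x))$, and $H(x,rx)\sim m(x)$. For type P we have $1/F(k)=o(m(k))$, which gives $s(x)=o(m(x))$. The additional assumption gives $m(k+1)\le(1-\delta/k)m(k)$, so $\limsup m(rx)/m(x)<1$ and $H(x,rx)\ge const.\,m(x)$.
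\end{proof}

\begin{example}
Let $F_i(k)=k\log^2(b_ik)$ with $b_i>1$. Theorem \ref{thm:GG} does not apply, since $F_i(k)m_i(k)/k\to\infty$, and the ratios of the mean explosion times tend to one for all initial shares. Case 1 above gives $\rho_i=1$. From $1/m_i(k)=\log(b_ik)+O(1/k)$ we get $z_i(t)\sim e^{1/t}/b_i$. So the agent with the largest value of $b_i\chi_i$ wins with probability tending to one, although $F_i/F_j\to1$.
\end{example}

\begin{example}
The order $k^2$ in case 2 cannot be increased. Let $1\le\omega(k)\to\infty$. Choose integers $n_j$, $j\ge2$, with $n_{j+1}>j^2n_j^2$ and $\omega(k)\ge j^4$ for $k\ge n_j$. Put $F(k)=j^4n_j^2$ for $n_j\le k<j^2n_j^2$, and $F(k)=k^2$ otherwise. Then $F$ is non-decreasing, satisfies \eqref{M}, and $F(k)\le\omega(k)k^2$. For every $r>1$ and large $j$,
\[
\frac{H(n_j,rn_j)}{s(rn_j)}\le\frac{rn_j}{(j^2n_j^2-rn_j-1)^{1/2}}\to0.
\]
Thus $\rho=\infty$. If all agents have this feedback, then all attraction domains are empty.
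\end{example}

If all domains have non-empty interior, then the $r_{ij}$ with $i\ne j$ are finite and positive. By Proposition \ref{prop:thr} they satisfy the multiplicative triangle inequality, also after the diagonal is replaced by ones. There is no other restriction.

\begin{proposition}\label{prop:real}
Let $R_{ij}\in(0,\infty)$ satisfy $R_{ii}=1$ and $R_{ik}\le R_{ij}R_{jk}$ for all $i,j,k$. Then there are increasing feedback functions of type E with $r_{ij}=R_{ij}$ for all $i,j$.
\end{proposition}

\begin{proof}
Consider the vectors $(\log R_{ik})_{i\in[A]}$, $k\in[A]$. Choose a smooth curve $u(t)$, $t\ge0$, in their convex hull that visits each of them at arbitrarily late times and has $|u_i'(t)|\le1/(2+2t)$. This is possible because the bound is not integrable. The derivative of $\psi_i(t)=te^{u_i(t)}$ lies between two positive constants. Hence $F_i(k)=\exp(\psi_i^{-1}(k))$ is increasing and of type E, and $z_i(e^{-t})=\psi_i(t)+O(1)$. Since $\rho_i=1$,
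\[
r_{ij}=\mu_{ij}=\limsup_{t\to\infty}e^{u_i(t)-u_j(t)}=\max_kR_{ik}/R_{jk}=R_{ij}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

For every initial condition,
\[
\max_{j\ne i}\pi_{ij}(X_i(0),X_j(0))\le1-\P(sMon_i)\le\sum_{j\ne i}\pi_{ij}(X_i(0),X_j(0)).
\]
Together with \eqref{eq:piI} and Lemma \ref{lem:mono}, this proves part 1.

Assume (a)--(c). The largest weight equals one. If $w_i,w_j>0$ and $i\ne j$, then $r_{ij}=\mu_{ij}=w_j/w_i$ by (b) and Proposition \ref{prop:thr}. By (c), the formula $r_{ij}=w_j/w_i$ also holds if $w_i>0=w_j$. If $w_i=0$, then either $i$ violates \eqref{M}, or $\mu_{ij}=\infty$ for any $j$ with $w_j>0$. In both cases $D_i=\emptyset$. So the domains have the stated form, and their closures cover $\Delta$.

Conversely, suppose that the domains dissect the simplex. Let $W$ be the set of agents $i$ with $r_{ij}<\infty$ for all $j\ne i$. They satisfy \eqref{M}, and the other agents have empty domains. By \eqref{eq:poly},
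\begin{equation}\label{eq:cover}
\text{for every }\chi\in\Delta^o\text{ there is }i\in W\text{ with }\chi_i\ge r_{ij}\chi_j\text{ for all }j\ne i.
\end{equation}
Let $j\notin W$. Letting $\chi_j\to1$ in \eqref{eq:cover}, we find $i\in W$ with $r_{ij}=0$. The triangle inequality then gives $r_{kj}=0$ for all $k\in W$. Hence $z_k/z_j\to0$, by Proposition \ref{prop:thr} or because $z_j=\infty$.

For distinct $i,j\in W$ we have $r_{ij}r_{ji}\ge\rho_i\ge1$, so all these thresholds are positive. Suppose that $r_{ij}r_{ji}>1$ for some such pair. Choose $\chi$ with $1/r_{ji}<\chi_i/\chi_j<r_{ij}$, and with the other coordinates so small that $\chi_k<r_{ki}\chi_i$ for $k\in W\setminus\{i,j\}$. This point violates \eqref{eq:cover}. Therefore $r_{ij}r_{ji}=1$, and so $\rho_i=\rho_j=1$. Now Proposition \ref{prop:thr} gives
\[
\limsup_{t\downarrow0}\frac{z_i(t)}{z_j(t)}=r_{ij}=\frac1{r_{ji}}=\liminf_{t\downarrow0}\frac{z_i(t)}{z_j(t)}.
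\]
Thus the limits $w_i$ exist and are positive exactly for $i\in W$. This proves (a)--(c).\qed

\medskip
Let us check that Theorem \ref{thm:GG} is a special case. If $i$ is of type E and $j$ is of type P, then $m_i$ decays exponentially while $m_j(x)=e^{-o(x)}$. So $r_{ij}=\mu_{ij}=0$ by Proposition \ref{prop:thr}. In view of Corollary \ref{cor:reg}, it remains to show that $z_i/z_j$ converges in $[0,\infty]$ for two agents of type E under assumption 1, and for two agents of type P under assumption 2. If it does not, then \eqref{eq:zm} yields $r'<r<r''$ such that each of $m_i(r''x)>m_j(x)$ and $m_i(r'x)<m_j(x)$ holds for arbitrarily large $x$. For type E, the ratio $m_i(rx)/m_j(x)$ then has lower limit $0$ and upper limit $\infty$. It is of the same order as $F_j(x)/F_i(rx)$, so this contradicts assumption 1. Under assumption 2 we get $\liminf m_i(rx)/m_j(x)<1<\limsup m_i(rx)/m_j(x)$. But $m(x)\sim\int_x^\infty dy/F(y)$ for type P, so this ratio converges whenever $F_j(x)/F_i(rx)$ does.

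\section{The non-monopoly case}\label{sec:nonmon}

In this section no agent satisfies \eqref{M}. We first consider a single birth process $\Xi$ and compare it with
\[
g(t)=\max\{k\in\N\colon a(k)\le t\}.
\]
For $\lambda>1$, $u>0$ and $j\in\N$ define, with $\min\emptyset=1/0=\infty$,
\begin{gather*}
x_\lambda(u)=\sup\big(\{1\}\cup\{x\ge1\colon H(x,\lambda x)\le u\}\big),\qquad
Q_\lambda(u)=\min\Big\{\frac{u^2}{v(x_\lambda(u))},\ u\min_{k<x_\lambda(u)}F(k)\Big\},\\
B_j=H(\lambda^j,\lambda^{j+1}),\qquad
R_\lambda(j)=\sup_{\theta\ge0}\Big\{\sum_{\lambda^{j-1}\le k<\lambda^{j+2}}\log\Big(1+\frac\theta{F(k)}\Big)-\theta B_j\Big\}.
\end{gather*}

\begin{definition}\label{def:types}
We call $F$ \emph{of type L} (for linear) with index $c\in(0,\infty)$ if \eqref{V} holds and $H(x,\lambda x)\to c^{-1}\log\lambda$ for all $\lambda>1$. We call $F$ \emph{of type S} (for sub-linear), with index $c=0$, if for all $\lambda>1$
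\[
\text{(S1)}\ \ \lim_{x\to\infty}H(x,\lambda x)=\infty,\qquad
\text{(S2)}\ \ \sum_je^{-Q_\lambda(2^j)}<\infty,\qquad
\text{(S3)}\ \ \sum_je^{-2R_\lambda(j)}<\infty.
\]
\end{definition}

Each of the labels (S1)--(S3) will mean that the condition holds for all $\lambda>1$. Proposition \ref{prop:simple} reduces the test to a single series when $F$ is bounded away from zero.

A \emph{path} is a non-decreasing, right-continuous, unbounded function $h\colon[0,\infty)\to\N$.

\begin{theorem}\label{thm:birth}
For every initial value, almost surely, $\Xi(t)/g(t)\to1$ if $F$ is of type S, and $\Xi(t)/g(t)\to e^{-cU}$ if $F$ is of type L. If $F$ is of neither type, then for every path $h$ the ratio $\Xi(t)/h(t)$ converges in $(0,\infty)$ with probability zero.
\end{theorem}

The new parts are the criterion for type S and the last assertion. The limit for type L is the classical argument of \cite{Barbour} and \cite[Corollary 5.2]{GG}.

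For a path $h$ let $h\inv(x)=\min\{t\colon h(t)\ge x\}$, so that $\Xi\inv=S$ and $g\inv=a$. As in \eqref{eq:zm}, for paths $f,h$ and $\lambda>0$,
\begin{equation}\label{eq:dict}
f(t)\ge\lambda h(t)\text{ eventually}\iff f\inv(\lambda x)\le h\inv(x)\text{ eventually}.
\end{equation}
Applying this to $h$ and its time shifts shows, for $c\ge0$, that
\begin{equation}\label{eq:shift}
\frac{h(t+u)}{h(t)}\to e^{cu}\ \ \forall u\in\R\iff h\inv(\lambda x)-h\inv(x)\to\frac{\log\lambda}c\ \ \forall\lambda>1.
\end{equation}
In particular, (S1) says that $g(t+u)/g(t)\to1$ for all $u$. Also by \eqref{eq:dict}, almost sure convergence $\Xi(t)/g(t)\to1$ is equivalent to
\begin{equation}\label{eq:LLN}
a(x/\lambda)\le S(x)\le a(\lambda x)\quad\text{eventually, almost surely, for all }\lambda>1.
\end{equation}

\begin{lemma}\label{lem:norm}
Suppose that $\Xi/h$ converges in $(0,\infty)$ with positive probability for some path $h$. Then either $F$ is of type L, or (S1) holds and \eqref{eq:LLN} holds for $X(0)=1$.
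\end{lemma}

\begin{proof}
The first waiting time only shifts the rest of the process in time, and it has a density. By Fubini's theorem there are a path $y$ and a set $E$ of positive Lebesgue measure such that $y(t-u)/h(t)$ converges in $(0,\infty)$ for all $u\in E$. For fixed $u_0\in E$, the ratio $h(t+u-u_0)/h(t)$ then converges in $(0,\infty)$ for all $u\in E$.

Karamata's characterization theorem \cite[Theorem 1.4.1]{BGT} states the following: if $f>0$ is measurable and $f(\lambda x)/f(x)$ converges in $(0,\infty)$ for a set of $\lambda$ of positive measure, then it converges to $\lambda^c$ for some $c$ and all $\lambda>0$. With $f=h\circ\log$ we obtain $h(t+u)/h(t)\to e^{cu}$ for all $u$, where $c\ge0$.

Changing the initial value or finitely many waiting times shifts $\Xi$ in time from some point on. So convergence of $\Xi/h$ in $(0,\infty)$ is a tail event. For every initial value there is therefore an almost sure limit $\zeta\in(0,\infty)$.

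Let $c>0$. By \eqref{eq:dict} and \eqref{eq:shift}, $S(x)-h\inv(x)\to-c^{-1}\log\zeta$ almost surely. The characteristic function of $S(x)$ has modulus
\begin{equation}\label{eq:char}
\prod_{X(0)\le k<x}\big(1+\theta^2/F(k)^2\big)^{-1/2},
\end{equation}
which must have a positive limit for small $\theta$. This forces \eqref{V}. Then $S(x)-a(x)$ converges, and hence so does $a(x)-h\inv(x)$. By \eqref{eq:shift}, $F$ is of type L.

Let $c=0$ and $X(0)=1$. Now $\zeta$ is tail measurable, hence constant. Replacing $h$ by $\lceil\zeta h\rceil$, we may assume $\zeta=1$. For every $\lambda>1$, almost surely, $S(x/\lambda)\le h\inv(x)\le S(\lambda x)$ eventually. By Lemma \ref{lem:chernoff}, $S(y)$ lies on either side of $a(y)$ with probability at least $\frac14$. So $a(x/\lambda)\le h\inv(x)\le a(\lambda x)$ eventually. This means $g/h\to1$, and both claims follow.
\end{proof}

It remains to characterize \eqref{eq:LLN}. We use blocks as in the criteria of Prokhorov \cite{Prokhorov} and Martikainen \cite{Martikainen} for the strong law of large numbers. Here the bound is one-sided and not monotone, and the freedom in $\lambda$ absorbs all constants. For $X(0)=1$ put $M(x)=S(x)-a(x)$ and $M^*(x)=\max_{y\le x}|M(y)|$.

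\begin{lemma}\label{lem:max}
Assume (S1), (S2) and $X(0)=1$. Then for all $\lambda>1$ we have $v(x)=o(H(x,\lambda x)^2)$ and, almost surely, $M^*(x)=o(H(x,\lambda x))$.
\end{lemma}

\begin{proof}
Let $u$ be large, $x=x_\lambda(u)$, $Q=Q_\lambda(u)$ and $\theta=Q/(2u)$. Then $\theta\le F(k)/2$ for all $k<x$. Since $-\log(1-z)-z\le z^2$ for $|z|\le\frac12$, we have $\log\E e^{\pm\theta M(x)}\le\theta^2v(x)\le Q/4$. Doob's inequality gives $\P(M^*(x)\ge3u)\le2e^{-Q}$. By (S2), almost surely $M^*(x_\lambda(2^j))<3\cdot2^j$ for all large $j$.

For an arbitrary large $x$ choose $j$ with $2^{j-1}<H(x,\lambda x)\le2^j$. Then $x\le x_\lambda(2^j)$, and therefore
\[
v(x)\le4H(x,\lambda x)^2/Q_\lambda(2^j),\qquad M^*(x)\le6H(x,\lambda x).
\]
The first claim follows since $Q_\lambda(2^j)\to\infty$. Now apply the second inequality with $\lambda^{1/K}$ at the points $x\lambda^{i/K}$, $0\le i<K$, and add up. This gives $KM^*(x)\le6H(x,\lambda x)$ eventually, for every $K\in\N$.
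\end{proof}

\begin{proposition}\label{prop:LLN}
Assume (S1) and $X(0)=1$. Then \eqref{eq:LLN} holds if and only if (S2) and (S3) hold.
\end{proposition}

\begin{proof}
Fix $\lambda>1$. Let $Z_j=S(\lambda^{j+2})-S(\lambda^{j-1})$ and $p_j=\P(Z_j<B_j)$. For large $j$, Lemma \ref{lem:chernoff} gives
\begin{equation}\label{eq:pj}
\tfrac14e^{-2R_\lambda(j)}\le p_j\le e^{-R_\lambda(j)}.
\end{equation}
Along each residue class of $j$ modulo $3$, the $Z_j$ are independent.

\emph{Sufficiency.} Lemma \ref{lem:max} gives $S(x)\le a(\lambda x)$ eventually. By (S3) and \eqref{eq:pj}, $\sum_jp_jp_{j+3}<\infty$. So almost surely, for all large $j$,
\[
Z_j+Z_{j+3}\ge\min\{B_j,B_{j+3}\}\ge M^*(\lambda^{j-1}),
\]
where we used Lemma \ref{lem:max} again. Hence $S(\lambda^{j+5})\ge a(\lambda^{j-1})$ for large $j$, and $S(\lambda^7x)\ge a(x)$ eventually. As $\lambda>1$ is arbitrary, \eqref{eq:LLN} follows.

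\emph{Necessity of (S3).} By \eqref{eq:LLN}, almost surely $Z_j\ge a(\lambda^{j+1})-a(\lambda^j)=B_j$ for large $j$. The second Borel--Cantelli lemma gives $\sum_jp_j<\infty$, and \eqref{eq:pj} gives (S3).

\emph{Necessity of (S2).} Let $x_0=1$ and $x_j=x_\lambda(2^j)$ for $j\ge1$, so that $x_j\uparrow\infty$. The function $x\mapsto H(x,\lambda x)$ is left-continuous, so $H(x_j,\lambda x_j)\le2^j$ for large $j$. By \eqref{eq:LLN}, almost surely $M(x_j)\le2^j$ for large $j$.

Consider the independent events $E_j=\{M(x_j)-M(x_{j-1})>2^j\}$. The event $\{M(x_{j-1})\ge0\}$ has probability at least $\frac14$ and is independent of $E_j,E_{j+1},\ldots$. Decomposing according to the last $E_j$ that occurs, we get for $p\le p'$
\[
\P\big(M(x_j)>2^j\text{ for some }p\le j\le p'\big)\ge\tfrac14\,\P\Big(\bigcup_{j=p}^{p'}E_j\Big).
\]
Let $p'\to\infty$ and then $p\to\infty$. It follows that only finitely many $E_j$ occur, so $\sum_j\P(E_j)<\infty$.

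Let $V_j=v(x_j)-v(x_{j-1})$ and $f_j=\min_{x_{j-1}\le k<x_j}F(k)$, and put $q_j=\min\{4^j/V_j,\,2^jf_j\}\in(0,\infty]$. The cumulant generating function of $M(x_j)-M(x_{j-1})$ is at least $\theta^2V_j/2$ for $0\le\theta<f_j$, and infinite for $\theta\ge f_j$. So Lemma \ref{lem:chernoff} gives $\P(E_j)\ge\frac14e^{-2q_j}$, and $\sum_je^{-2q_j}<\infty$.

From the definitions,
\[
\frac1{Q_\lambda(2^j)}\le\sum_{i=1}^j\frac{2^{i-j}}{q_i}\le4\max_{1\le i\le j}\frac1{(j-i+1)q_i},
\]
where we used $\sum_{d\ge0}(d+1)2^{-d}=4$. Therefore
\begin{equation}\label{eq:eight}
\sum_je^{-8Q_\lambda(2^j)}\le\sum_i\sum_{d\ge1}e^{-2dq_i}<\infty\qquad\text{for all }\lambda>1.
\end{equation}
Finally, put $\lambda'=\lambda^{1/8}$. If $H(x,\lambda x)\le8u$, then $H(y,\lambda'y)\le u$ for one of the eight points $y=x\lambda^{i/8}$, $0\le i<8$. Hence $x_\lambda(8u)\le x_{\lambda'}(u)$ and $Q_\lambda(8u)\ge8Q_{\lambda'}(u)$. So \eqref{eq:eight} for $\lambda'$ implies (S2) for $\lambda$.
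\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birth}]
For type S, Proposition \ref{prop:LLN} gives the claim when $X(0)=1$. Other initial values correspond to a time shift, which is irrelevant by (S1). For type L we have $S(x)-a(x)\to U$. So for every $\epsilon>0$, eventually $g(t-U-\epsilon)\le\Xi(t)\le g(t-U+\epsilon)$, and \eqref{eq:shift} gives the limit. The last assertion follows from Lemma \ref{lem:norm} and Proposition \ref{prop:LLN}.
\end{proof}

\begin{corollary}\label{cor:coex}
Suppose that no agent satisfies \eqref{M}. The shares converge to a point of $\Delta^o$ with probability zero or one. The probability is one if and only if every $F_i$ is of type S or L and the limits $\gamma_i=\lim_{t\to\infty}g_i(t)/g_1(t)$ exist in $(0,\infty)$. In that case all agents have the same index $c$, and
\[
\chi_i(\infty)=\frac{\gamma_ie^{-cU_i}}{\sum_j\gamma_je^{-cU_j}},
\]
where the exponentials are omitted if $c=0$.
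\end{corollary}

\begin{proof}
Suppose that $\Xi_i/\Xi_j$ converges in $(0,\infty)$ with positive probability, where $j\ne i$. Conditioning on the path $\Xi_j$ and applying Theorem \ref{thm:birth} shows that $F_i$ is of type S or L. By symmetry so is $F_j$, and then $g_i/g_j$ converges in $(0,\infty)$. By \eqref{eq:shift} the indices agree. The converse and the formula are immediate from Theorem \ref{thm:birth}.
\end{proof}

\begin{proposition}\label{prop:simple}
Under \eqref{V}, type S is equivalent to (S1). If $\inf F>0$, then $F$ is of type S if and only if (S1) holds and
\begin{equation}\label{eq:simple}
\sum_j\exp\Big(-\frac{4^j}{v(x_\lambda(2^j))}\Big)<\infty\qquad\text{for all }\lambda>1.
\end{equation}
\end{proposition}

\begin{proof}
Let $X(0)=1$ and assume (S1). Under \eqref{V}, $M$ is almost surely bounded, so \eqref{eq:LLN} holds and Proposition \ref{prop:LLN} applies.

Now let $f=\inf F>0$. Then (S2) is equivalent to \eqref{eq:simple}, and we have to show that it implies \eqref{eq:LLN}. The upper bound there follows from Lemma \ref{lem:max}. Put $Y_j=S(\lambda^{j+1})-S(\lambda^j)$ and $\sigma_j^2=v(\lambda^{j+1})-v(\lambda^j)\le B_j/f$. By Lemma \ref{lem:max}, $v(\lambda^{j+1})\le B_j^2$ for large $j$. Since $\E e^{-\theta(Y_j-B_j)}\le e^{\theta^2\sigma_j^2/2}$ for $\theta\ge0$, we get
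\[
\P(Y_j<B_j/2)\le e^{-B_j^2/(8\sigma_j^2)}\le const.\,\frac{\sigma_j^4}{B_j^4}\le const.\,\frac{\sigma_j^2}{B_j^3}\le const.\,\frac{\sigma_j^2}{v(\lambda^{j+1})^{3/2}}.
\]
This is summable, by comparison with $\int^\infty y^{-3/2}dy$. Hence almost surely $Y_j\ge B_j/2\ge M^*(\lambda^j)$ for large $j$. Thus $S(\lambda^{j+1})\ge a(\lambda^j)$ for large $j$, which gives the lower bound in \eqref{eq:LLN}.
\end{proof}

\begin{example}\label{ex:sub}
\begin{enumerate}
\item Every $F\ge1$ with $F(k)=o(\sqrt{k/\log\log k})$ is of type S. Indeed, $v(x)\le x$ and $H(x,\lambda x)/\sqrt{x\log\log x}\to\infty$. So $x_\lambda(u)=o(u^2/\log\log u)$, and \eqref{eq:simple} holds.
\item This order is optimal. For $\delta>0$ let $F(k)=\max\{1,\delta\sqrt{k/\log\log k}\}$ if $2\cdot4^l\le k<4^{l+1}$ for some $l\ge1$, and $F(k)=1$ otherwise. Then $v(x)\ge x/16$ eventually. For $\lambda\le2$ and large $x=2\cdot4^l$ we have $H(x,\lambda x)\le2(\lambda-1)\delta^{-1}\sqrt{x\log\log x}$. Hence
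\[
4^j/v(x_\lambda(2^j))\le\big(256(\lambda-1)^2\delta^{-2}+o(1)\big)\log j,
\]
and \eqref{eq:simple} fails for $\lambda$ close to one.
\item Monotonicity and sub-linear growth do not imply type S. Let $n_l=2^{4^l}$ for $l\ge0$, $F(1)=1$ and $F(k)=n_l^{3/4}$ for $n_l\le k<n_{l+1}$. Along $x=n_l$ we have $v(x)\ge(1+o(1))x^{5/8}$ and $H(x,2x)^2=x^{1/2}$. By Lemma \ref{lem:max}, $F$ is not of type S.
\end{enumerate}
\end{example}

\section{Feedback functions close to the classical P\'olya urn}\label{sec:close}

We now turn to weak monopoly. Without \eqref{M}, the event $wMon_i$ means that $\Xi_i/\Xi_j\to\infty$ for all $j\ne i$.

\begin{proposition}\label{prop:weak}
Let $i\ne j$ be agents without \eqref{M}. If both satisfy \eqref{V}, then up to a null set
\[
\{\Xi_i/\Xi_j\to\infty\}=\{U_j-U_i>\ell_{ij}\},\qquad
\ell_{ij}=\sup_{\lambda>1}\limsup_{x\to\infty}\big(a_i(\lambda x)-a_j(x)\big)\in[-\infty,\infty].
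\]
Otherwise the event $\{\Xi_i/\Xi_j\to\infty\}$ has probability zero or one, and zero if $F_i=F_j$.
\end{proposition}

\begin{proof}
Put $L_\lambda=\liminf_{x\to\infty}(S_j(x)-S_i(\lambda x))$. By \eqref{eq:dict}, the event occurs if $L_\lambda>0$ for all $\lambda\in\N$, and fails if $L_\lambda<0$ for some $\lambda\in\N$. Under \eqref{V} we have $L_\lambda=U_j-U_i-\limsup_x(a_i(\lambda x)-a_j(x))$. The first claim follows because $U_j-U_i$ has no atoms.

Otherwise, note that $\{L_\lambda=\infty\}$ and $\{L_\lambda=-\infty\}$ are tail events that do not depend on the initial values. Suppose that $L_\lambda$ is almost surely finite. For every $n$ it is the sum of $S_j(n)-S_i(n)$ and an independent variable. By \eqref{eq:char}, its characteristic function then vanishes at every $\theta\ne0$, which is impossible. So $L_\lambda=\infty$ almost surely or $L_\lambda=-\infty$ almost surely. If $F_i=F_j$, symmetry excludes $L_1=\infty$.
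\end{proof}

For $F_i=F_j$, the last assertion also follows from Iyer's theorem on leadership \cite{Iyer}. We can now classify all equal feedback functions. Recall $\ell$ from \eqref{eq:ell}, and note that $\ell=0$ if and only if $H(x,2x)\to0$.

\begin{theorem}\label{thm:class}
Let $F_i=F$ for all $i$, where $F$ does not satisfy \eqref{M}. Then exactly one of the following cases applies, for all initial conditions.
\begin{enumerate}
\item $F$ satisfies \eqref{V} and $\ell<\infty$. Then, up to null sets,
\[
wMon_i=\{U_j-U_i>\ell\ \ \forall j\ne i\},
\]
and $\chi(n)$ converges only on the union of these events. Each of them has positive probability. Their union has probability one if and only if $\ell=0$.
\item $F$ is of type L. Then $\chi_i(\infty)=e^{-cU_i}/\sum_je^{-cU_j}$ almost surely, and $\chi(\infty)$ has a positive density on $\Delta^o$.
\item $F$ is of type S. Then $\chi(\infty)=(1/A,\ldots,1/A)$ almost surely.
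\item None of the above holds. Then $\chi(n)$ diverges almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Types L and S exclude each other, and both imply $\ell=\infty$. For these types the limits are given by Corollary \ref{cor:coex}. Suppose that $F$ is of neither type. By Theorem \ref{thm:birth}, almost surely no ratio $\Xi_i/\Xi_j$ with $i\ne j$ converges in $(0,\infty)$. So the shares can only converge to a vertex of $\Delta$, and Proposition \ref{prop:weak} with $\ell_{ij}=\ell$ tells us when they do.

Finally, under \eqref{V} each $U_i$ is the sum of an exponential variable and an independent variable. Hence $(U_j-U_1)_{j\ge2}$ has an everywhere positive density on $\R^{A-1}$. This proves the remaining claims in cases 1 and 2.
\end{proof}

\begin{example}
Let $F(k)=(l+1)!$ for $l!\le k<(l+1)!$, $l\ge1$. This function is non-decreasing and $F(k)>k$, so \eqref{V} holds. The $l$-th block contributes $1-1/(l+1)$ to $\sum_k1/F(k)$. For fixed $\lambda$ and large $x$, the window $[x,\lambda x)$ meets at most two blocks. If it meets two, the upper one contributes $o(1)$. Windows at the end of a block contribute $1-1/\lambda+o(1)$. Thus $\ell=1$. For two agents, there is a weak monopoly if $|U_1-U_2|>1$, and the shares oscillate forever if $|U_1-U_2|<1$. Both events have positive probability.

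The functions in parts 2 and 3 of Example \ref{ex:sub} violate \eqref{V} and belong to case 4.
\end{example}

For equal feedback, the attraction domains can now be given without assuming \eqref{M}. Define $D_i$ with $wMon_i$ in place of $sMon_i$. Under \eqref{M} this does not change the domains.

\begin{corollary}\label{cor:equal}
Let $F_i=F$ for all $i$, with $F$ arbitrary. If \eqref{V} holds and $\ell=0$, then \eqref{eq:poly} holds with $r_{ij}=\rho$. Otherwise all domains are empty. In particular, the domains dissect the simplex if and only if \eqref{V} holds, $H(x,2x)\to0$, and
\[
\frac{\sum_{x\le k<rx}F(k)^{-1}}{\big(\sum_{k\ge rx}F(k)^{-2}\big)^{1/2}}\xrightarrow{x\to\infty}\infty\qquad\text{for all }r>1.
\]
\end{corollary}

\begin{proof}
Under \eqref{M} we have \eqref{V}, $\ell=0$ and $r_{ij}=r_{ii}=\rho$, so Theorem \ref{thm:main} applies. Without \eqref{M}, weak monopoly occurs only in case 1 of Theorem \ref{thm:class}. There we apply Lemma \ref{lem:mono} to $\pi(x,y)=\P(U'(y)-U(x)\le\ell)$, as in Subsection \ref{sub:proof}. If $\ell=0$, then $r^*=\rho$ by Lemma \ref{lem:self}.

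Let $\ell>0$, and suppose that $\pi(rx,x)\to0$ for some $r>1$. The variable $U'(x)-U(rx)$ has mean $H(x,rx)$ and vanishing variance, so $\liminf H(x,rx)\ge\ell$. But then $\liminf H(x,r^2x)\ge2\ell$, which contradicts \eqref{eq:ell}. Hence $r^*=\infty$.
\end{proof}

We finish with the law of the limit for type L. Corollary 5.3 of \cite{GG}, in the version quoted here, states that it is Dirichlet whenever $F(k)/k$ has a positive finite limit. This is true only in special cases.

\begin{proposition}
In case 2 of Theorem \ref{thm:class}, suppose that $\chi(\infty)$ has a Dirichlet distribution with parameters $\alpha_1,\ldots,\alpha_A$. Then for every $i$ the sequence $(F(k)/c)_{k\ge X_i(0)}$ is a rearrangement of $\alpha_i,\alpha_i+1,\alpha_i+2,\ldots$.
\end{proposition}

\begin{proof}
For $j\ne i$ we have $\chi_j(\infty)/\chi_i(\infty)=e^{c(U_i-U_j)}$. Computing the reciprocal of its $z$-th moment in two ways gives, for a constant $b$ and real $z$ near zero,
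\[
e^{bz}\prod_{k\ge X_i(0)}\Big(1-\frac{cz}{F(k)}\Big)e^{cz/F(k)}\prod_{k\ge X_j(0)}\Big(1+\frac{cz}{F(k)}\Big)e^{-cz/F(k)}
=\frac{\Gamma(\alpha_i)\Gamma(\alpha_j)}{\Gamma(\alpha_i-z)\Gamma(\alpha_j+z)}.
\]
By \eqref{V} both sides are entire functions, so they agree everywhere. Comparing their positive zeros, with multiplicities, proves the claim.
\end{proof}

For instance, $F(k)=k+1/k$ is of type L with $c=1$, and its limiting shares are not Dirichlet distributed for any initial condition.

\end{document}
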